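\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\DeclareMathOperator{\tube}{tube}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}

\title[Nonpositively curved manifolds by doubling]{Noncompact nonpositively curved manifolds\\ by doubling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Avramidi and Nguyen-Phan showed that the lifted end of a finite volume $n$-manifold of bounded nonpositive curvature can have its reduced homology in any prescribed interval of degrees below $\lfloor n/2\rfloor$. We give a shorter proof, in which all the examples are made from one surface and the circle by taking products and doubles.
\end{abstract}
\maketitle

\section{Introduction}
The purpose of this note is to give an elementary proof of a theorem of Avramidi and Nguyen-Phan on ends of nonpositively curved manifolds. Call a connected, noncompact Riemannian manifold \emph{admissible} if it is complete and tame,\footnote{That is, it is topologically the interior of a compact manifold.} has finite volume, and has sectional curvature in a bounded interval $[-C,0]$. We use the same letter $M$ for an admissible manifold and for its compactification, so the metric lives on the interior of $M$. The universal cover $\widetilde M$ is contractible by the Cartan--Hadamard theorem, and $\partial\widetilde M$ is the full preimage of $\partial M$. We write $\overline H_*$ for reduced integral homology.

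For an arithmetic locally symmetric manifold, $\partial\widetilde M$ has the homotopy type of a Tits building, so its reduced homology lies in a single degree. Without any symmetry, Avramidi and Nguyen-Phan \cite{collapse} proved that this homology vanishes in degrees $\geq\lfloor n/2\rfloor$, where $n=\dim M$, provided $M$ has no arbitrarily short closed geodesics. In \cite{examples} they showed that every interval of degrees below this bound occurs.

\begin{theorem}[Avramidi--Nguyen-Phan]\label{main}
Let $0\leq i\leq j<\lfloor n/2\rfloor$. Then some admissible $n$-manifold $M$ satisfies
\[
\{k:\overline H_k(\partial\widetilde M)\neq0\}=\{i,i+1,\dots,j\}.
\]
\end{theorem}

As in \cite{examples}, the components of $\partial\widetilde M$ will be wedges of spheres up to homotopy; see Section \ref{misc}.

\begin{remark}
Poincar\'e--Lefschetz duality identifies $\overline H_k(\partial\widetilde M)$ with the group $H^{n-k-1}(\pi_1M;\Z\pi_1M)$. As observed in \cite{examples}, taking $i<j$ therefore gives fundamental groups that fail to be duality groups.
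\end{remark}

\noindent
\textbf{The construction} in \cite{examples} repeatedly multiplies by a surface and then attaches an auxiliary block along a torus of codimension two. The block provides an extra end, and also a flat hypersurface to be used in the next step. Making it requires, in every even dimension, a finite volume hyperbolic manifold with several cusps, two of them toral. It also requires an interpolation lemma of Aravinda and Farrell and the Bishop--O'Neill curvature formula.

Our observation is that no block is needed. If one drills out the torus and \emph{doubles} what is left, then the mirror image provides the extra end and the mirror provides the flat hypersurface. The only curvature one has to compute is that of a surface. Moreover, a double comes with a folding map, and this map controls the homology. It gives the vanishing in high degrees without the theorem of \cite{collapse}, and it gives the nonvanishing in all positive degrees of the interval at once. In particular, two of the induction hypotheses of \cite{examples} (that there are several ends, and that the hypersurface does not separate) can be dropped.

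\medskip
\noindent
\textbf{An example.} Let $\Sigma$ be an admissible twice-punctured torus with a flat cylinder around a loop $a$, and with an arc $b$ that joins the punctures and avoids the cylinder. Remove a tubular neighborhood of $a\times a$ from $\Sigma\times\Sigma$, and let $X_1$ be the double along the resulting $3$-torus. It has two ends, so $\overline H_0(\partial\widetilde X_1)\neq0$. The square $b\times b$ survives the drilling. The boundary of a lift of this square is nonzero in $H_1(\partial\widetilde X_1)$, because it folds onto a nonzero class in $H_1(\partial(\widetilde\Sigma\times\widetilde\Sigma))$. Finally, after smoothing, the $3$-torus has a product neighborhood just as $a$ did, so the procedure can be repeated with $X_1\times\Sigma$.

\medskip
Several ingredients are taken from \cite{examples}, although everything we need is proved below. They are the induction by products with $(\Sigma,a,b)$, the smoothing of codimension two surgery by rotationally symmetric surfaces, the product formula, and the reduction to the case $i=0$, $n=2j+2$. Changing a metric in the flat normal disk of a product of two hypersurfaces goes back to Fornari and Schroeder \cite{FS}; see \cite{CLMM} for a recent account. Doubling along a flat torus is familiar from Heintze's doubles of truncated hyperbolic manifolds \cite{Heintze}.

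\section{Preliminaries}
A \emph{neck} in an $n$-manifold is a subset of the interior on which the metric is a Riemannian product $T\times[-2,2]$, where $T$ is a flat $(n-1)$-torus. Let $D$ be the closed Euclidean disk of radius $2$, with polar coordinates $(\rho,\theta)$. Its \emph{rim} is the annulus $3/2\leq\rho\leq2$.

\subsection{The building blocks (a tube, a cusp and a surface)}\label{blocks}
Fix a smooth, even function $\phi\geq0$ with integral $1$ and support in $[-1/2,1/2]$. If $g\colon\R\to\R$ is positive and convex, then the convolution $f=g*\phi$ is positive, convex and smooth. Also, $f(r)=g(r)$ whenever $g$ is affine on $[r-1/2,r+1/2]$. The metric
\[
dr^2+f(r)^2d\theta^2,\qquad \theta\in\mathbb S^1=\R/2\pi\Z,
\]
has curvature $-f''/f\leq0$. We use two choices of $g$.

\medskip
\noindent
\textbf{The tube.} Take $g(r)=\max(1,|r|-2)$ and restrict the metric to $|r|\leq4$. For $|r|\leq2$ we have $f=1$, so the tube contains a neck. For $|r|\geq7/2$ we have $f=|r|-2$, so each of its two boundary circles has a collar isometric to the rim of $D$.

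\medskip
\noindent
\textbf{The cusp.} Take $g(r)=e^{r-1}$ for $r\leq1$ and $g(r)=r$ for $r\geq1$, and restrict the metric to $r\leq2$. For $r\leq1/2$ the function $f$ is a constant multiple of $e^r$. So the cusp is complete, has finite area, and has curvature $-1$ outside a compact set. For $r\geq3/2$ we have $f=r$, so its boundary circle has a collar isometric to the rim of $D$.

\medskip
\noindent
\textbf{The surface $\Sigma$.} In the flat torus $\R^2/10\Z^2$, replace the copies of $D$ centered at $(0,0)$ and $(5,0)$ by cusps. The result is an admissible surface $\Sigma$, compactified by two circles at $r=-\infty$. The strip $3\leq y\leq7$ is a neck, which we write as $a\times[-2,2]$. Let $b$ be the segment from $(2,0)$ to $(3,0)$, continued radially down both cusps. Then $b$ is an arc that joins the two circles of $\partial\Sigma$ and misses the neck. Fix a lift $\tilde b\subset\widetilde\Sigma$. Both boundary circles have infinite order in $\pi_1\Sigma$, so $\partial\widetilde\Sigma$ is a disjoint union of lines. The endpoints of $\tilde b$ lie on different lines, since they project to different circles.

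\subsection{A special case}
The heart of Theorem \ref{main} is the case $i=0$, $n=2j+2$, which we prove in the following form.

\begin{proposition}\label{special}
For each $d\geq0$ there is an admissible manifold $X_d$ of dimension $2d+2$ such that
\begin{enumerate}
\item\label{neck} $X_d$ contains a neck,
\item\label{dim} $\partial\widetilde X_d$ is homotopy equivalent to a CW complex of dimension $\leq d$,
\item\label{hom} $\overline H_k(\partial\widetilde X_d)\neq0$ for $0\leq k\leq d$.
\end{enumerate}
\end{proposition}

\subsection{The general case}
Both the proposition and the passage to the theorem depend on knowing the effect of multiplying by $\Sigma$.

\subsubsection{\textbf{Product formula}}
We write $SA$ for the suspension of a space $A$.

\begin{lemma}\label{product}
Let $M$ be admissible and let $A=\partial\widetilde M$. Up to homotopy equivalence, the inclusion
\[
\partial(\widetilde M\times\tilde b)\hookrightarrow\partial(\widetilde M\times\widetilde\Sigma)
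\]
is the inclusion of one summand into a wedge of copies of $SA$.
\end{lemma}

\begin{proof}
Let $Z$ be either $\tilde b$ or $\widetilde\Sigma$, and let $L$ be the discrete set of components of $\partial Z$. Then
\[
\partial(\widetilde M\times Z)=(A\times Z)\cup_{A\times\partial Z}(\widetilde M\times\partial Z).
\]
The spaces $\widetilde M$ and $Z$ are contractible, and so is each component of $\partial Z$. Collapsing them shows that this union is homotopy equivalent to the double mapping cylinder of $A\leftarrow A\times L\rightarrow L$, compatibly with the inclusion $\tilde b\subset\widetilde\Sigma$.\footnote{We use two standard facts. A union of two CW complexes along a subcomplex is homotopy equivalent to the corresponding double mapping cylinder. A map of such diagrams that consists of homotopy equivalences induces a homotopy equivalence of double mapping cylinders. See \cite[Section 4.G]{Hatcher}.} The double mapping cylinder is a union of cones with common base $A$, one for each element of $L$. The arc $\tilde b$ accounts for two distinct cones among those of $\widetilde\Sigma$. Collapse one of these two to a point. Every other cone becomes a wedge summand $SA$, and the lemma follows.
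\end{proof}

\subsubsection{\textbf{Proof of Theorem \ref{main} given Proposition \ref{special}}}
Since $j<\lfloor n/2\rfloor$, we have $n-2j-2\geq0$. The Riemannian product
\[
M=X_{j-i}\times\Sigma^i\times(\mathbb S^1)^{n-2j-2}
\]
is admissible and has dimension $n$. By (\ref{dim}) and (\ref{hom}), the reduced homology of $\partial\widetilde X_{j-i}$ is nonzero exactly in degrees $0,\dots,j-i$. By Lemma \ref{product}, each factor $\Sigma$ shifts this set of degrees up by one. A circle factor only multiplies the boundary of the universal cover by $\R$. So the degrees for $M$ are exactly $i,\dots,j$. \qed

\section{Proof of Proposition \ref{special}}

\subsection{Base case}
Take $X_0=\Sigma$. By Subsection \ref{blocks} it has a neck, and $\partial\widetilde\Sigma$ is homotopy equivalent to a discrete set with more than one point.

\subsection{Inductive step}
Let $X=X_d$, with neck $T\times[-2,2]$, and let $P=X\times\Sigma$. The product of the two necks contains $T\times a\times D$, because $D\subset[-2,2]^2$. Let $P_0$ be $P$ with the interior of $T\times a\times D$ removed. It is connected, since $P$ and $T\times a\times\partial D$ are. Define $Y=X_{d+1}$ to be the double
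\[
Y=P_0\ \cup\ (T\times a\times\tube)\ \cup\ P_0,
\]
with one copy of $P_0$ attached along $T\times a\times\partial D$ at each end of the tube.

The collars of the tube are copies of the rim that was removed, so the metrics on the three pieces fit together smoothly. Each piece is nonpositively curved. Outside a compact subset of its interior, $Y$ agrees with two copies of $P_0$. Hence $Y$ is an admissible manifold of dimension $2d+4$, and
\[
\partial Y=\partial P\sqcup\partial P.
\]

\section{Properties of the manifold $X_{d+1}$}
The product of $T\times a$ with the neck of the tube is a neck in $Y$, which gives (\ref{neck}). For the other two properties we use the \emph{folding map} $p\colon Y\to P$. It is the inclusion on each copy of $P_0$, and it sends $T\times a\times\tube$ to $T\times a\times\partial D$ by forgetting the coordinate $r$. Fix a lift
\[
\tilde p\colon\widetilde Y\to\widetilde P=\widetilde X\times\widetilde\Sigma.
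\]

\subsection{Bounding the dimension of $\partial\widetilde Y$}\label{cover}
The restriction $p\colon\partial Y\to\partial P$ is the trivial two-sheeted covering. So $\partial\widetilde Y$ and $\partial\widetilde P$ are both covering spaces of $\partial P$, and $\tilde p\colon\partial\widetilde Y\to\partial\widetilde P$ commutes with their projections. Since $\partial\widetilde P$ is connected by Lemma \ref{product}, this map is itself a covering.

By Lemma \ref{product} and property (\ref{dim}) for $X$, the space $\partial\widetilde P$ is homotopy equivalent to a CW complex of dimension $\leq d+1$. Then $\partial\widetilde Y$ is homotopy equivalent to the corresponding cover of that complex. This gives (\ref{dim}).

\subsection{Finding homology in $\partial\widetilde Y$}
Since $\partial Y$ is disconnected, so is $\partial\widetilde Y$. Thus $\overline H_0(\partial\widetilde Y)\neq0$.

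The arc $b$ misses the neck of $\Sigma$, so all of $X\times b$ lies in $P_0$. Regard it as a subset of the first copy of $P_0$ in $Y$. As $\widetilde X\times\tilde b$ is simply connected, its projection to $X\times b\subset Y$ lifts to a map $s\colon\widetilde X\times\tilde b\to\widetilde Y$, which takes boundary to boundary. Now $\tilde p\circ s$ and the inclusion $\widetilde X\times\tilde b\subset\widetilde P$ lift the same map to $P$, so they differ by a deck transformation. By Lemma \ref{product}, the composition
\[
S(\partial\widetilde X)\simeq\partial(\widetilde X\times\tilde b)\xrightarrow{\ s\ }\partial\widetilde Y\xrightarrow{\ \tilde p\ }\partial\widetilde P
\]
is therefore injective on homology. Hence $s$ induces injections
\[
\overline H_{k-1}(\partial\widetilde X)\hookrightarrow\overline H_k(\partial\widetilde Y).
\]
By property (\ref{hom}) for $X$, the left side is nonzero for $1\leq k\leq d+1$. This gives (\ref{hom}) for $Y$, and Proposition \ref{special} and Theorem \ref{main} are proved. \qed

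\section{Miscellaneous}\label{misc}

\subsection{Wedges of spheres}
The same steps give the refinement mentioned after Theorem \ref{main}. Consider the class of nonempty spaces that are homotopy equivalent to a disjoint union of wedges of spheres of positive dimensions, where a point counts as the empty wedge. It contains $\partial\widetilde\Sigma$. It is closed under the operation $A\mapsto\bigvee SA$ of Lemma \ref{product}, because the suspension of a CW complex is homotopy equivalent to the wedge of the suspensions of its components and some circles. It is also closed under passing to covers, as in Subsection \ref{cover}. Indeed, a connected cover of a wedge of spheres is a graph with higher dimensional spheres attached at its vertices, and one can collapse a maximal tree.

So for the manifolds $M$ built above, each component of $\partial\widetilde M$ is homotopy equivalent to a wedge of spheres. By Theorem \ref{main}, a sphere of dimension $k\geq1$ occurs exactly when $i\leq k\leq j$, and there is more than one component exactly when $i=0$.

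\begin{thebibliography}{9}

\bibitem{collapse}
G. Avramidi and T. T. Nguyen-Phan, \emph{Half dimensional collapse of ends of manifolds of nonpositive curvature}, Geom. Funct. Anal. \textbf{29} (2019); arXiv:1608.02185.

\bibitem{examples}
G. Avramidi and T. T. Nguyen-Phan, \emph{Examples of noncompact nonpositively curved manifolds}, Bull. London Math. Soc. (2021), doi:10.1112/blms.12484; arXiv:1711.03629.

\bibitem{CLMM}
H. Cho, J.-F. Lafont, N. Miller and B. Minemyer, \emph{Codimension two complements in hyperbolic products}, arXiv:2611.30926 (2026).

\bibitem{FS}
S. Fornari and V. Schroeder, \emph{Ramified coverings with nonpositive curvature}, Math. Z. \textbf{203} (1990).

\bibitem{Hatcher}
A. Hatcher, \emph{Algebraic topology}, Cambridge University Press, 2002.

\bibitem{Heintze}
E. Heintze, \emph{Mannigfaltigkeiten negativer Kr\"ummung}, Habilitationsschrift, Universit\"at Bonn, 1976.

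\end{thebibliography}

\end{document}
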